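\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\noindent{\LARGE Balanced metrics on generalized Cartan--Hartogs domains\\[3pt]
by comparison with the ball}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\quad
Feng and Tu determined when a multiple of the canonical metric of a
generalized Cartan--Hartogs domain is balanced. We give a short proof of all
three parts of their theorem. The $\varepsilon$-function is determined by its
values on a single disc, where we compare it with that of the unit ball of the
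same dimension. The two domains have the same fibre integrals, so these need
not be evaluated, and no representation theory is used. The classification of
the admissible bases then follows from the fact that the zeros of a Hua
polynomial form arithmetic progressions spanning nested intervals.

\smallskip
\noindent\textbf{Keywords}\quad Balanced metrics \textperiodcentered\
Cartan--Hartogs domains \textperiodcentered\ Hua polynomials

\section{Introduction}

Donaldson \cite{Do} used balanced metrics to study K\"ahler metrics of constant
scalar curvature on projective manifolds. The notion also makes sense on
domains, where it is expressed through a function introduced by Rawnsley
\cite{Ra}.

Let $g$ be a K\"ahler metric on a bounded domain $D\subset\C^n$, with K\"ahler
form $\omega=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial\Phi$. For
$\alpha>0$, let $\mathcal H_\alpha$ consist of the holomorphic functions $f$ on
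$D$ with
\[
 \|f\|_\alpha^2:=\int_D|f|^2e^{-\alpha\Phi}\,\frac{\omega^n}{n!}<\infty .
\]
Its reproducing kernel on the diagonal and Rawnsley's $\varepsilon$-function
are
\begin{equation}\label{eq:K}
 K_\alpha(Z)=\sup\{|f(Z)|^2: f\in\mathcal H_\alpha,\ \|f\|_\alpha\le1\},
 \qquad \varepsilon_\alpha=e^{-\alpha\Phi}K_\alpha .
\end{equation}
Both are finite, and both vanish if $\mathcal H_\alpha=\{0\}$.

\begin{Definition}
We call $\alpha g$ balanced when $\varepsilon_\alpha$ is constant and nonzero.
\end{Definition}

For $1\le i\le k$, let $\Omega_i\subset\C^{d_i}$ be an irreducible bounded
symmetric domain in its Harish-Chandra realization, of rank $r_i$,
multiplicities $a_i,b_i$ and genus $p_i=(r_i-1)a_i+b_i+2$. Its generic norm is
$N_i=(V(\Omega_i)K_{\Omega_i})^{-1/p_i}$, where $V$ is Lebesgue measure and
$K_{\Omega_i}$ is the Bergman kernel on the diagonal. Its Hua polynomial,
with the variable shifted by $p_i$, is
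\begin{equation}\label{eq:Pi}
 P_i(x)=\prod_{j=1}^{r_i}\Big(x-p_i+1+(j-1)\frac{a_i}{2}\Big)_{1+b_i+(r_i-j)a_i},
\end{equation}
where $(x)_m=x(x+1)\cdots(x+m-1)$. It is monic of degree $d_i$. For the unit
ball $\B^\ell$, the rank is $1$, the genus is $\ell+1$, the generic norm is
$1-\|z\|^2$, and \eqref{eq:Pi} is $(x-1)\cdots(x-\ell)$. We write $\B=\B^1$.

Fix an integer $d_0\ge1$ and real numbers $\mu_1,\dots,\mu_k>0$, and put
\[
 \Omega=\prod_{i=1}^k\Omega_i,\qquad N(z)=\prod_{i=1}^kN_i(z_i)^{\mu_i},\qquad
 d=\sum_{i=1}^kd_i,\qquad n=d+d_0 .
\]
The generalized Cartan--Hartogs domain and the potential of its canonical
metric $g(\mu)$ are
\begin{equation}\label{eq:D}
 D=\Omega^{\B^{d_0}}(\mu)=\{(z,w)\in\Omega\times\C^{d_0}:\|w\|^2<N(z)\},
 \qquad \Phi=-\ln\big(N(z)-\|w\|^2\big).
\end{equation}
The choice $\Omega=\B^d$, $\mu=1$ gives the ball $\B^n$ with its hyperbolic
metric.

In 2012, Loi and Zedda treated irreducible bases with one-dimensional fibres.

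\begin{Theorem}[Loi--Zedda \cite{LZ}]\label{Th:LZ}
When $k=d_0=1$, the metric $\alpha g(\mu)$ is balanced exactly when
$\Omega=\B^d$, $\mu=1$ and $\alpha>n$.
\end{Theorem}

In 2014, Feng and Tu settled the general case, and so found balanced metrics on
nonhomogeneous domains. Our aim is a simpler proof of their result.

\begin{Theorem}[Feng--Tu {\cite[Theorem 1.4]{FT}}]\label{Th:main}
Let $D$ and $g(\mu)$ be given by \eqref{eq:D}, and let $\alpha>0$.

$(i)$ For $\alpha g(\mu)$ to be balanced, it is necessary and sufficient that
\begin{equation}\label{eq:range}
 \alpha>\max\Big\{n,\frac{p_1-1}{\mu_1},\dots,\frac{p_k-1}{\mu_k}\Big\}
\end{equation}
and that, as polynomials in $x$,
\begin{equation}\label{eq:identity}
 \prod_{i=1}^kP_i(\mu_ix)=\prod_{i=1}^k\mu_i^{d_i}\cdot\prod_{j=1}^d(x-j).
\end{equation}

$(ii)$ When $\alpha g(\mu)$ is balanced, every $\Omega_i$ is, up to
biholomorphism, a ball, the domain $\Omega_{III}(2)$ of complex symmetric
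$2\times2$ matrices $z$ with $I-z\overline z^{\,t}>0$, or a Lie ball
$\Omega_{IV}(\ell)$ of odd dimension $\ell\ge5$.

$(iii)$ Let $k=2$ and assume \eqref{eq:range}. Then $\alpha g(\mu)$ is balanced
exactly when $(D,g(\mu))$ is biholomorphically isometric to one of
\begin{equation}\label{eq:models}
 (\B^\ell\times\B)^{\B^{d_0}}\Big(1,\frac1{\ell+1}\Big)\quad(\ell\ge1),\qquad
 \big(\B\times\Omega_{III}(2)\big)^{\B^{d_0}}\Big(1,\frac12\Big),
\end{equation}
equipped with its canonical metric.
\end{Theorem}

\begin{Remark}\rm
In the statement of $(iii)$ in \cite{FT}, the factor $\alpha$ is printed on
only one side of the isometry. As the proof there shows, it belongs on both
sides or on neither.
\end{Remark}

The proof of $(i)$ in \cite{FT} computes the whole kernel of
$\mathcal H_\alpha$ from the Peter--Weyl decomposition and the
Faraut--Kor\'anyi formula, and then sums it by finite differences. Part $(ii)$
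is checked there for the six Cartan types, and part $(iii)$ for six pairs of
factors. Bi, Feng, Su and Tu \cite{BFST} extended $(i)$ to a larger family of
metrics. They express $\varepsilon_\alpha$ as a power series, again by means of
the Peter--Weyl decomposition. Feng \cite{Fe} studied ball bundles over general
bases whose metrics are balanced for all large $\alpha$, using the curvature
terms in the expansion of $\varepsilon_\alpha$. For a potential of the form
\eqref{eq:D}, his criterion is that the base have $\varepsilon$-function
$\prod_{j=1}^d(\alpha-j)$.

We proceed as follows. On a suitable disc in $D$, the kernel $K_\alpha$ is
determined by the norms of the powers of one coordinate. Each squared norm is a
base integral times a fibre integral, and the fibre integral depends on the
base only through its dimension. The ball $\B^n$ is a member of the family
\eqref{eq:D}, and it is balanced for $\alpha>n$ by homogeneity. So $D$ is
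balanced exactly when its base integrals are proportional to those of $\B^n$,
and this is \eqref{eq:identity}. Apart from elementary facts, we quote only
Hua's integral and the list of the invariants $r,a$. Both are also quoted in
\cite{FT}. We do not need, and do not reprove, the closed formula for
$K_\alpha$ in \cite{FT} or the supplementary theorem there on the second
coefficient of $\varepsilon_\alpha$.

Several ingredients are taken from earlier work. The reduction to the fibre
over the origin was used for unweighted Bergman kernels by Yin, Lu and Roos
\cite{YLR}. Lemma \ref{Le:geom} is a form of \cite[Lemmas 2.1, 2.2]{FT}, proved
here by the same invariance principle, and Lemma \ref{Le:inv} is standard
(cf.\ \cite{LM,Ra}). Loi and Zedda \cite{LZ} obtained their necessary condition
by combining Calabi's rigidity theorem with explicit norms of the powers of
$w$. Comparing the kernels of two Hartogs domains through their fibre integrals
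is in the spirit of the deflation identity of Boas, Fu and Straube \cite{BFS}.
The idea of deducing $(ii)$ from the absence of multiple zeros is that of
\cite{FT}. What we add is the comparison with $\B^n$, which gives both
directions of $(i)$ at once, and uniform arguments in place of the twelve cases
in $(ii)$ and $(iii)$.

Section 2 describes $K_\alpha$ on the disc, Section 3 makes the comparison with
the ball, and Section 4 deduces Theorem \ref{Th:main}.

\section{The reproducing kernel of $\mathcal H_\alpha$ on a disc in
$\Omega^{\B^{d_0}}(\mu)$}

Each $\Omega_i$ is convex, circular and homogeneous. Its Bergman space has an
orthonormal basis of homogeneous polynomials, so $N_i^{-p_i}=1+\sum_j|h_j|^2$,
where the $h_j$ are homogeneous of positive degree and include a basis of the
linear forms. Hence
\begin{equation}\label{eq:N}
 N(z)\le N(\lambda z)\le 1\quad(|\lambda|\le1),\qquad
 N(z)=1-q(z)+O(\|z\|^4),
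\end{equation}
where $q$ is a positive definite Hermitian form, and $N(\lambda z)=N(z)$ for
$|\lambda|=1$. If $\gamma_i\in\operatorname{Aut}(\Omega_i)$ has complex
Jacobian $J\gamma_i$, the transformation law of the Bergman kernel reads
\begin{equation}\label{eq:law}
 N_i\circ\gamma_i=|J\gamma_i|^{2/p_i}N_i .
\end{equation}
Thus the measure $d\nu=\prod_iN_i^{-p_i}\,dV$ on $\Omega$ is invariant under
$\prod_i\operatorname{Aut}(\Omega_i)$.

Hua's integral formula (\cite{Hua}; for all types, \cite[Proposition 2.1]{YLR})
states that
\begin{equation}\label{eq:Hua}
 \int_{\Omega_i}N_i^{\,x-p_i}\,dV=\frac{V(\Omega_i)P_i(p_i)}{P_i(x)}
 \qquad(x>p_i-1).
\end{equation}
For $x\le p_i-1$ the integral is infinite, since it is decreasing in $x$ and
$P_i(p_i-1)=0$.

Let $e_1=(1,0,\dots,0)\in\C^{d_0}$ and
$\Delta=\{(0,\zeta e_1):|\zeta|<1\}\subset D$. The smooth coordinates $z$ and
$u=w/\sqrt{N(z)}$ identify $D$ with $\Omega\times\B^{d_0}$. In particular, $D$
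is simply connected.

\begin{Lemma}\label{Le:geom}
Every point of $D$ is sent into $\Delta$ by some isometric automorphism of
$(D,g(\mu))$. Moreover, for a constant $C>0$,
\begin{equation}\label{eq:vol}
 \frac{\omega^n}{n!}=C\,d\nu(z)\,\frac{dV(u)}{(1-\|u\|^2)^{n+1}} .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\gamma=(\gamma_i)\in\prod_i\operatorname{Aut}(\Omega_i)$ and let $U$ be a
unitary map of $\C^{d_0}$. On the convex set $\Omega$, choose a holomorphic
branch $\psi$ of $\prod_i(J\gamma_i)^{\mu_i/p_i}$. Then
$N\circ\gamma=|\psi|^2N$ by \eqref{eq:law}. So
\[
 F(z,w)=(\gamma(z),\psi(z)Uw)
\]
is an automorphism of $D$ with $\Phi\circ F=\Phi-\ln|\psi|^2$, hence an
isometry. A given point $(z,w)$ is sent into $\Delta$ by choosing first
$\gamma$ with $\gamma(z)=0$ and then $U$.

In the coordinates $(z,u)$, the map $F$ acts by $\gamma$ on the base and by the
unitary map $(\psi/|\psi|)U$ on each fibre. It therefore preserves both sides of
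\eqref{eq:vol}, and it is enough to compare their densities on $\Delta$. There
$u=w$ and $dV(z)\,dV(u)=dV(z)\,dV(w)$. By \eqref{eq:N}, the complex Hessian of
$\Phi$ at $(0,\zeta e_1)$ is block diagonal, with blocks
\[
 \frac{q}{1-|\zeta|^2},\qquad\frac1{(1-|\zeta|^2)^2},\qquad
 \frac{I_{d_0-1}}{1-|\zeta|^2}.
\]
Its determinant is $(1-|\zeta|^2)^{-n-1}\det q$, which gives \eqref{eq:vol}.
\end{proof}

\begin{Lemma}\label{Le:disc}
Let $\alpha>0$ and $M_m=\|w_1^m\|_\alpha^2\in(0,\infty]$. With the convention
$1/\infty=0$,
\[
 K_\alpha(0,\zeta e_1)=\sum_{m=0}^\infty\frac{|\zeta|^{2m}}{M_m}
 \qquad(|\zeta|<1).
\]
\end{Lemma}

\begin{proof}
Write the points of $D$ as $(w_1,\xi)$, where $\xi$ collects the other $n-1$
coordinates. By \eqref{eq:N}, $D$ is stable under $\xi\mapsto\lambda\xi$ for
$|\lambda|\le1$. So every holomorphic $f$ on $D$ satisfies
\[
 |f(w_1,0)|^2\le\frac1{2\pi}\int_0^{2\pi}
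 |f(w_1,e^{\sqrt{-1}\theta}\xi)|^2\,d\theta .
\]
The measure $e^{-\alpha\Phi}\omega^n$ is invariant under these rotations of
$\xi$. Integrating over $D$, we see that replacing $f$ by $f(w_1,0)$ does not
increase its norm. Nor does it change $f$ on $\Delta$. Hence, at points of
$\Delta$, the supremum in \eqref{eq:K} may be taken over functions
$f=\sum_m c_mw_1^m$.

The measure is also invariant under rotations of $w_1$, so Parseval's identity
gives $\|f\|_\alpha^2=\sum_m|c_m|^2M_m$. The Cauchy--Schwarz inequality now
bounds $K_\alpha(0,\zeta e_1)$ by the stated series. The polynomials
$\sum_{m\le L}\overline\zeta^{\,m}w_1^m/M_m$, with $L\to\infty$, give the
opposite inequality.
\end{proof}

\section{The $\varepsilon$-functions of $\Omega^{\B^{d_0}}(\mu)$ and of the ball}

\begin{Lemma}\label{Le:inv}
Let $F:D\to D'$ be a biholomorphic isometry between two domains of the form
\eqref{eq:D}, with their canonical metrics. Then
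$\varepsilon'_\alpha\circ F=\varepsilon_\alpha$ for every $\alpha>0$.
\end{Lemma}

\begin{proof}
Since $D$ is simply connected, the pluriharmonic function $\Phi'\circ F-\Phi$
equals $h+\overline h$ with $h$ holomorphic. The operator
$Tf=e^{-\alpha h}(f\circ F)$ satisfies
$|Tf|^2e^{-\alpha\Phi}=(|f|^2e^{-\alpha\Phi'})\circ F$. It is therefore unitary
from $\mathcal H'_\alpha$ onto $\mathcal H_\alpha$, and the claim follows by
taking the supremum over $\|f\|_\alpha\le1$.
\end{proof}

Put
\[
 P(x)=\prod_{i=1}^kP_i(\mu_ix),\qquad Q(x)=\prod_{j=1}^d(x-j),\qquad
 \beta_m=\int_{\B^{d_0}}|u_1|^{2m}(1-\|u\|^2)^{\alpha-n-1}\,dV(u).
\]
The numbers $\beta_m$ are positive, are finite exactly when $\alpha>n$, and
depend only on $m,\alpha,n,d_0$. Their values will not be needed.

\begin{Theorem}\label{Th:compare}
We have $\varepsilon_\alpha(0,0)>0$ if and only if \eqref{eq:range} holds. In
that case there is a constant $A>0$ such that
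\begin{equation}\label{eq:compare}
 \varepsilon_\alpha(0,\zeta e_1)
 =A\,\frac{\sum_{m\ge0}P(\alpha+m)\,|\zeta|^{2m}/\beta_m}
          {\sum_{m\ge0}Q(\alpha+m)\,|\zeta|^{2m}/\beta_m}
 \qquad(|\zeta|<1),
\end{equation}
and both series converge.
\end{Theorem}

\begin{proof}
Since $|w_1|^{2m}e^{-\alpha\Phi}=N^{\alpha+m}|u_1|^{2m}(1-\|u\|^2)^\alpha$,
formula \eqref{eq:vol} and Tonelli's theorem give
\[
 M_m=C\beta_m\prod_{i=1}^k\int_{\Omega_i}N_i^{\,\mu_i(\alpha+m)-p_i}\,dV .
\]
Thus $M_0$ is finite exactly when $\alpha>n$ and $\mu_i\alpha>p_i-1$ for all
$i$. As $\varepsilon_\alpha(0,0)=1/M_0$ by Lemma \ref{Le:disc}, this is the first
claim. Under \eqref{eq:range}, Lemma \ref{Le:disc} and \eqref{eq:Hua} give
\begin{equation}\label{eq:series}
 \varepsilon_\alpha(0,\zeta e_1)=C'(1-|\zeta|^2)^\alpha
 \sum_{m\ge0}\frac{P(\alpha+m)}{\beta_m}|\zeta|^{2m},\qquad C'>0 .
\end{equation}

Now apply \eqref{eq:series} to $\B^n=(\B^d)^{\B^{d_0}}(1)$. For this domain,
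condition \eqref{eq:range} is just $\alpha>n$, the polynomial $P$ becomes $Q$,
and the $\beta_m$ are the same as before. Its metric is a multiple of the
Bergman metric, so $\operatorname{Aut}(\B^n)$ acts transitively by isometries.
By Lemma \ref{Le:inv}, its $\varepsilon$-function is constant. Hence
\[
 (1-|\zeta|^2)^\alpha\sum_{m\ge0}\frac{Q(\alpha+m)}{\beta_m}|\zeta|^{2m}
\]
is a positive constant. Dividing \eqref{eq:series} by it gives
\eqref{eq:compare}.
\end{proof}

\section{The proof of Theorem \ref{Th:main}}

(i) By Theorem \ref{Th:compare}, condition \eqref{eq:range} is necessary, so we
assume it. By Lemmas \ref{Le:geom} and \ref{Le:inv}, $\alpha g(\mu)$ is then
balanced if and only if $\varepsilon_\alpha$ is constant on $\Delta$. By
\eqref{eq:compare}, this means that $P(\alpha+m)=c\,Q(\alpha+m)$ for some
constant $c$ and all integers $m\ge0$, that is, $P=c\,Q$ as polynomials. The
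leading coefficients force $c=\prod_i\mu_i^{d_i}$, so this is
\eqref{eq:identity}.

\medskip

(ii) Fix $i$ and drop it from $r_i,a_i,b_i,p_i$. Since $p=(r-1)a+b+2$, the zeros
of the $j$-th factor of \eqref{eq:Pi} form the nonempty progression of step $1$
\begin{equation}\label{eq:rows}
 R_j=\Big\{1+(j-1)\frac a2,\ \dots,\ p-1-(j-1)\frac a2\Big\}
 \qquad(1\le j\le r).
\end{equation}
All the $R_j$ lie in $[1,p-1]$, and $R_1$ contains every integer of this
interval. By \eqref{eq:identity}, the zeros of $P_i$ are simple, so no $R_j$
with $j\ge2$ contains an integer. But $R_3$ would begin with $1+a$, and $R_2$
begins with $1+a/2$. Therefore
\begin{equation}\label{eq:rank}
 r=1,\qquad\text{or}\qquad r=2\ \text{ and $a$ is odd}.
\end{equation}
In Cartan's list (see \cite[Part V]{FKKLR}), the domains of rank one are the
balls. Types I, II, V, VI have $a=2,4,6,8$, while $(r,a)=(\ell,1)$ for
$\Omega_{III}(\ell)$, $\ell\ge2$, and $(r,a)=(2,\ell-2)$ for
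$\Omega_{IV}(\ell)$, $\ell\ge5$. So \eqref{eq:rank} is the assertion.

\medskip

(iii) Let $S_i$ be the set of zeros of $P_i$. By \eqref{eq:rows},
$S_i\subset\frac12\mathbb Z$ and $\min S_i=1$. If $\alpha g(\mu)$ is balanced,
\eqref{eq:identity} gives a disjoint union
\[
 \{1,\dots,d\}=\mu_1^{-1}S_1\sqcup\mu_2^{-1}S_2 .
\]
Exchanging the two factors is an isometry, so we may assume that
$1\in\mu_1^{-1}S_1$. Comparing least elements gives $\mu_1=1$. Then $S_1$
consists of integers, which excludes the second alternative of
\eqref{eq:rank}. Thus $\Omega_1=\B^{d_1}$ and $S_1=\{1,\dots,d_1\}$. It follows
that
\[
 \mu_2^{-1}S_2=\{d_1+1,\dots,d_1+d_2\},\qquad \mu_2=\frac1{d_1+1}.
\]
If $d_2=1$, we have the first domain in \eqref{eq:models}. If $d_2\ge2$, then
$S_2$ contains $(d_1+2)/(d_1+1)$, which lies strictly between $1$ and $2$ and so
equals $3/2$. Hence $d_1=1$, and \eqref{eq:rows} and \eqref{eq:rank} give
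$r_2=2$, $a_2=1$. This is the second domain in \eqref{eq:models}.

Conversely, for the two domains in \eqref{eq:models}, the zeros of $P$ are
\[
 \{1,\dots,\ell\}\cup\{\ell+1\}\qquad\text{and}\qquad
 \{1\}\cup2\cdot\{1,\tfrac32,2\},
\]
so \eqref{eq:identity} holds. Each $(p_i-1)/\mu_i$ is one of these zeros and is
thus at most $d$. By (i), the $\alpha$-multiples of their canonical metrics are
balanced for all $\alpha>n$. By Lemma \ref{Le:inv}, the same is true of any
$(D,g(\mu))$ biholomorphically isometric to one of them. \qed

\begin{Remark}\rm
Two steps of (iii) apply to every $k$. Under \eqref{eq:identity}, condition
\eqref{eq:range} reduces to $\alpha>n$, and some factor $\Omega_i$ is a ball with
$\mu_i=1$. For $k=1$ this recovers Theorem \ref{Th:LZ}, with arbitrary $d_0$.
\end{Remark}

\end{document}
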